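\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cC}{{\cal C}}
\newcommand{\p}{\partial}

\title{Monopole Loops and Monopole Condensation\\ from Exact Instantons\\ in the Abelian-Projected Effective Gauge Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the abelian-projected effective gauge theory of SU(2) Yang-Mills theory, the dual gauge field is massive on condition that monopoles condense. Instantons were proposed as the source of the condensate. We treat this problem at the absolute minimum of the maximal abelian gauge functional, in the continuum and without an ansatz for the gauge transformation. We prove that the singular gauge is the only absolute minimum for one instanton, which therefore carries no monopole. For every charge $N\ge2$, 't~Hooft instantons with coplanar centers and sufficiently large sizes carry a non-zero monopole current at every absolute minimum. Moreover, any finite system of closed curves is obtained, to any accuracy, as the monopole loops of an exact instanton of finite action. Hence there are ensembles of exact instantons in which the dual gauge field is massive, and ensembles whose dual action is arbitrarily close to the lattice dual Ginzburg-Landau action in the London limit. The weights of these ensembles are constructed; they are not derived from the Yang-Mills path integral.
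\end{abstract}

\section{Introduction}

A theory of quark confinement has to say which gauge fields are responsible for it. In the dual superconductor picture \cite{NM} they are magnetic monopoles, which appear in Yang-Mills (YM) theory after the abelian projection \cite{tH81}. The projection most often used is the maximal abelian gauge (MAG) \cite{KLSW}. It is defined by the absolute minimum, on the gauge orbit, of the integrated square of the off-diagonal gluon field.

Kondo \cite{Kondo} integrated out the off-diagonal gluons in this gauge and obtained the abelian-projected effective gauge theory (APEGT). It has the one-loop beta function of YM theory, and it contains a dual gauge field $b_\mu$ coupled to the monopole current $k_\mu$. The dual field is massive {\it if} the monopoles condense. To fulfil this condition, it was proposed in \cite{Kondo} to compute the condensate from instantons, in particular from those of 't~Hooft type, which obey the differential MAG condition. Whether instantons can give enough monopole loops was left open.

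The perturbative half of this program has advanced considerably. The APEGT was put in a renormalizable form \cite{KS}, and QCD in the MAG was renormalized to three loops \cite{Gracey}. The projection also has a gauge-invariant formulation, reviewed in \cite{Review}. The other half has remained largely numerical, because it requires the absolute minimum of a non-convex functional. The straight monopole line through an instanton \cite{CG} makes the functional infinite. Brower, Orginos and Tan \cite{BOT} found circular loops around one instanton, and concluded from a study of this family and from lattice minimization that the minimum is at zero radius; see also \cite{BHWT}. Loops were seen around instantons on the lattice \cite{HT}. Numerical work on two instantons found a loop for the Jackiw-Nohl-Rebbi solution and concluded that the 't~Hooft solution has none \cite{FKSS}. The closest analytic result is that of Bruckmann and Hansen \cite{BH}. Infinitely many instantons on a circle give an exactly abelian field with one circular monopole loop, but this field is singular and has infinite action.

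Our aim is to decide what exact instantons of finite action do at the absolute minimum. We prove the following.
\begin{enumerate}
\item[1)] One instanton has no monopole current. The singular gauge is the only absolute minimum, as conjectured on numerical grounds in \cite{BOT}.
\item[2)] For all 't~Hooft multi-instantons, the singular gauge is a minimum among the gauges without monopoles. For every $N\ge2$ it can fail to be the absolute minimum, and then every absolute minimum contains monopoles.
\item[3)] Monopole loops of arbitrary number, shape and length are produced, to any accuracy, by exact instantons. Away from the loops the off-diagonal gluons are as small as we wish.
\item[4)] Consequently every ensemble of lattice monopole currents is reproduced by an ensemble of exact instantons. This includes ensembles that satisfy the criterion of dual superconductivity.
\end{enumerate}
Thus the condition on which confinement in the APEGT rests can be met within the exact instantons, although not by single instantons. We do not prove that the YM measure meets it.

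Section 2 fixes the definitions. Statement 1) is proved in section 3, statement 2) in section 4, and statements 3) and 4) in section 5. The last section discusses what remains open. Two technical points are treated in the appendices.

\section{Abelian projection at the absolute minimum}

\subsection{Gauge-fixing}

We work on Euclidean $\bR^4$, absorb the coupling into the gauge field, and write adjoint fields as three-vectors. A gauge modulo the residual U(1) is specified by the unit color field $n(x)$ that is rotated into the third axis \cite{BOT,Review}. The MAG functional is
\begin{equation}
\cR[n]=\int d^4x\,|Dn|^2,\qquad D_\mu n=\p_\mu n+\cA_\mu\times n .
\end{equation}
In the rotated gauge the integrand is $(A^1_\mu)^2+(A^2_\mu)^2$, so $\cR$ is twice the functional of \cite{Kondo}. We admit every unit field with locally square-integrable derivatives. This class allows point defects and monopole lines.

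An {\it absolute minimum} is a field that minimizes $\cR$ in this class. It exists as soon as $\cR$ is finite for one field. Indeed, a minimizing sequence has a subsequence converging weakly in $H^1_{\rm loc}$ and almost everywhere, and $\cR$ is lower semicontinuous under this convergence.

\subsection{Monopole current and dual gauge field}

Put
\begin{equation}
\cC_{\mu\nu}=n\cdot(D_\mu n\times D_\nu n),\qquad
H_{\mu\nu}=n\cdot(\p_\mu n\times\p_\nu n).
\end{equation}
The abelian field strength, with the Dirac strings removed, is the gauge-invariant 't~Hooft tensor
\begin{equation}
f_{\mu\nu}=n\cdot\cF_{\mu\nu}-\cC_{\mu\nu}
=\p_\mu(n\cdot\cA_\nu)-\p_\nu(n\cdot\cA_\mu)-H_{\mu\nu}.
\label{f}
\end{equation}
It is locally integrable. The monopole current is the distribution
\begin{equation}
k_\mu=\p_\nu\tilde f_{\mu\nu}=-\p_\nu\tilde H_{\mu\nu},
\qquad \tilde f_{\mu\nu}=\tfrac12\epsilon_{\mu\nu\rho\sigma}f_{\rho\sigma}.
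\label{k}
\end{equation}
A unit monopole has flux $4\pi$. Both $f$ and $k$ change sign under $n\to-n$, and we give the two signs equal weight. An ensemble of gauge fields then induces the dual action
\begin{equation}
S[b]=\frac1{4g_m^2}\int d^4x\,b_{\mu\nu}^2
-\ln\Big\langle\cos\Big(\frac1{4\pi}\int d^4x\,b_\mu k_\mu\Big)\Big\rangle ,
\label{Sb}
\end{equation}
where $g_m$ is the dual coupling. This is the Euclidean form of the dual theory of \cite{Kondo}. The criterion of dual superconductivity asks for a term in $\langle k_\mu k_\nu\rangle$ that is constant in momentum space. Since $k_\mu$ is conserved, this term is understood to carry the transverse projector. It gives a mass term for the transverse part of $b_\mu$.

\subsection{Instantons}

By an instanton we mean a smooth anti-self-dual SU(2) connection on $S^4=\bR^4\cup\{\infty\}$. The self-dual case follows by reflection. An absolute minimum always exists. To see this, choose a gauge near infinity with $\cA=O(|x|^{-3})$ and take $n$ constant there. Extend $n$ into a large ball so that it is constant along rays in a smooth gauge. Then $\cR[n]$ is finite.

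The 't~Hooft solutions in the singular gauge are
\begin{equation}
\cA^a_\mu=-\eta^a_{\mu\nu}\p_\nu\ln\phi,\qquad
\phi=1+\sum_{i=1}^N\frac{\rho_i^2}{|x-x_i|^2},
\label{tH}
\end{equation}
with distinct centers $x_i$, and $\eta^a_{bc}=\epsilon_{abc}$, $\eta^a_{b4}=-\eta^a_{4b}=\delta_{ab}$. The $\eta^a$ are self-dual, so that $\eta^a_{\mu\nu}\cF_{\mu\nu}=0$. For a unit vector $m$, the matrix $m^a\eta^a$ is antisymmetric and has square $-1$. Hence
\begin{equation}
\cA^a_\mu\cA^b_\mu=\delta^{ab}|\p\ln\phi|^2,\qquad \p_\mu\cA_\mu=0 .
\label{AA}
\end{equation}
The singular gauge corresponds to constant $n$. Since $|\p\ln\phi|^2=-\p^2\ln\phi$, every constant gives
\begin{equation}
\cR_0=2\int d^4x\,|\p\ln\phi|^2=8\pi^2\sum_i\rho_i^2 .
\end{equation}

The field (\ref{tH}) is in $L^2$. Therefore $\cR[n]$ is finite if and only if $\p n\in L^2$. By the Sobolev inequality there is then a constant unit vector $m$ with
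\begin{equation}
n-m\in L^4(\bR^4).
\label{m}
\end{equation}
We call $m$ the asymptotic value of $n$. It is not held fixed in the minimization.

\section{One instanton and absence of monopoles}

{\bf Theorem 1.} {\it For $N=1$ every color field satisfies $\cR[n]\ge8\pi^2\rho^2$. Equality holds only if $n$ is constant in the singular gauge. In particular $k_\mu=0$ at every absolute minimum.}

\medskip
We add a total derivative to the integrand so that it becomes a sum of squares. This method is familiar for harmonic maps without a gauge field, where the hedgehog \cite{BCL,Lin} and the cone over the Hopf map \cite{CoG} are known to minimize the energy.

Put the center at the origin, and let $r=|x|$ and $\xi=\rho^2/(r^2+\rho^2)$. Then $\cA^a_\mu=2\xi\,\eta^a_{\mu\nu}x_\nu/r^2$. With the projector $\Pi_{\mu\nu}=\delta_{\mu\nu}-x_\mu x_\nu/r^2$ we define the bounded antisymmetric matrices
\begin{equation}
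\Omega^a=\eta^a-2\xi\,\Pi\eta^a\Pi .
\end{equation}
Direct calculation gives
\begin{equation}
(\Pi\eta^a\Pi)_{\mu\nu}=\eta^a_{\mu\nu}-\frac{(\eta^ax)_\mu x_\nu-x_\mu(\eta^ax)_\nu}{r^2},
\qquad
\p_\nu(\Pi\eta^a\Pi)_{\mu\nu}=-\frac{2(\eta^ax)_\mu}{r^2}.
\end{equation}
The gradient of $\xi$ is annihilated by $\Pi$. Thus
\begin{equation}
\p_\nu\Omega^a_{\mu\nu}=2\cA^a_\mu .
\label{dOm}
\end{equation}

Let $\cR[n]$ be finite. By (\ref{AA}) the term of $|Dn|^2$ quadratic in $\cA$ does not depend on $n$, and
\begin{equation}
\cR[n]-\cR_0=\int d^4x\,\big[\,|\p n|^2+2\cA_\mu\cdot(n\times\p_\mu n)\big].
\end{equation}
We may replace $n\times\p_\mu n$ by $V_\mu=(n-m)\times\p_\mu n$, because the difference contributes the divergence of $2\cA_\mu\cdot(m\times(n-m))$. From $\p_\mu V_\nu-\p_\nu V_\mu=2H_{\mu\nu}n$ and (\ref{dOm}) we have
\begin{equation}
\p_\nu(\Omega^a_{\mu\nu}V^a_\mu)=2\cA_\mu\cdot V_\mu-n^a\Omega^a_{\mu\nu}H_{\mu\nu}.
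\label{null}
\end{equation}
These identities hold also when $n$ contains monopoles, and both divergences integrate to zero (Appendix A). Hence
\begin{equation}
\cR[n]-\cR_0=\int d^4x\,\big[\,|\p n|^2+n^a\Omega^a_{\mu\nu}H_{\mu\nu}\big].
\end{equation}

At each point take an orthonormal pair $e_1,e_2$ with $e_1\times e_2=n$, and write $\p_\mu n=p_\mu e_1+q_\mu e_2$. Then $H_{\mu\nu}=p_\mu q_\nu-q_\mu p_\nu$. Let $I=n^a\eta^a$. Split $\bR^4$ into the plane spanned by $x$ and $Ix$, denoted by $\parallel$, and its orthogonal complement, denoted by $\perp$. Both planes are invariant under $I$. The matrix $n^a\Omega^a$ equals $I$ on the first and $(1-2\xi)I$ on the second. We obtain the identity
\begin{equation}
\cR[n]-\cR_0=\int d^4x\,\Big[\,|p_\parallel+Iq_\parallel|^2
+(1-\xi)|p_\perp+Iq_\perp|^2+\xi|p_\perp-Iq_\perp|^2\Big].
\label{squares}
\end{equation}
Since $0<\xi<1$, this proves the inequality.

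If (\ref{squares}) vanishes, then $p=-Iq$. Equation (\ref{null}), with the constant matrices $\eta^a$ in place of $\Omega^a$, gives $\int d^4x\,p\cdot Iq=0$. Therefore $\int d^4x\,|q|^2=0$, and $n$ is constant. Theorem 1 is proved.

A gas in which the monopole currents of single instantons are superposed thus leaves the dual field free. The preliminary one-instanton estimate in \cite{Kondo} used the current $K_\mu=\p_\nu\tilde\cC_{\mu\nu}$, which by (\ref{f}) also contains the divergence of $n\cdot\tilde\cF$. This current gives no mass either. Since $\int|\cC|\le{\rm const}\cdot\rho^2$, its Fourier transform at momentum $\ell$ is $O(\rho^2|\ell|)$. In an ideal gas whose size distribution has a finite fourth moment, $\langle KK\rangle$ is then $O(\ell^2)$.

\section{Multi-instantons and monopole loops}

One might expect the same for all 't~Hooft solutions, whose constituents have a common color orientation. This is not so.

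\medskip\noindent
{\bf Theorem 2.} {\it
{\rm (i)} For every solution (\ref{tH}), each color field with $k_\mu=0$ satisfies $\cR[n]\ge\cR_0$.

{\rm (ii)} Fix $N\ge2$ centers in a two-plane, and put $\rho_i^2=\rho^2\lambda_i$ with fixed $\lambda_i>0$, $\sum_i\lambda_i=1$. For all sufficiently large $\rho$ we have $\min\cR<\cR_0$, and every absolute minimum has $k_\mu\neq0$.

{\rm (iii)} The conclusion $k_\mu\ne0$ persists for every gauge field sufficiently close in $L^2$ to one of those in {\rm (ii)}, whether self-dual or not.}

\medskip
For $N=2$ and $N=3$ the centers are always coplanar.

\subsection{Sum rule for the monopole current}

Let $n$ have finite $\cR$ and asymptotic value $m$, and put $J=m^a\eta^a$. We define
\begin{equation}
M[n]=-\frac1{8\pi}\int d^4x\,J_{\mu\nu}H_{\mu\nu}.
\end{equation}
When $H$ has compact support, (\ref{k}) gives $M=(8\pi)^{-1}J_{\mu\nu}\int d^4x\,x_\mu k_\nu$. For unit monopole loops this is the oriented area $\frac12J_{\mu\nu}\oint x_\mu dx_\nu$.

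In general, $k_\mu=0$ implies $M=0$. The Fourier transform of the integrable function $\tilde H_{\mu\nu}$ is continuous, and by (\ref{k}) its contraction with the momentum vanishes. Letting the momentum tend to zero along each direction gives $\int d^4x\,\tilde H_{\mu\nu}=0$.

Write $D_\mu n=P_\mu e_1+Q_\mu e_2$. We complete the square as in the two-dimensional sigma model \cite{BP}. Using (\ref{f}) and $J_{\mu\nu}\cF_{\mu\nu}=0$, we find
\begin{align}
|Dn|^2&=|P-JQ|^2+J_{\mu\nu}\cC_{\mu\nu}\nonumber\\
&=|P-JQ|^2+J_{\mu\nu}H_{\mu\nu}-2\p_\mu(J_{\mu\nu}\,n\cdot\cA_\nu).
\end{align}
In the last term the part containing $n-m$ integrates to zero (Appendix A). The part containing $m$ equals $-2\p^2\ln\phi$. This yields the sum rule
\begin{equation}
\cR[n]=\cR_0+\int d^4x\,|P-JQ|^2-8\pi M[n],
\label{sum}
\end{equation}
which proves (i). For (ii) it suffices to construct one field for which the last term outweighs the square.

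\subsection{Holomorphic color fields}

We use $z=x_1+ix_2$ and $w=x_3+ix_4$. After a rotation of space-time and of color, and a translation, the centers are at $(z,w)=(a_i,0)$. A constant factor in $\phi$ is irrelevant, so we write
\begin{equation}
\phi=\rho^{-2}+\sum_i\frac{\lambda_i}{d_i},\qquad d_i=|z-a_i|^2+|w|^2,\qquad \rho\ge1 .
\end{equation}
Take $m=(0,0,1)$ and the stereographic coordinate $\psi=(n^1+in^2)/(1+n^3)$. Then
\begin{equation}
D_\mu\psi=\p_\mu\psi+i\cA^3_\mu\psi-\tfrac i2(\cA^1_\mu+i\cA^2_\mu)
+\tfrac i2(\cA^1_\mu-i\cA^2_\mu)\psi^2,
\end{equation}
and $P_\mu+iQ_\mu=2D_\mu\psi/(1+|\psi|^2)$. With $D_{\bar z}=\frac12(D_1+iD_2)$ and $D_{\bar w}=\frac12(D_3+iD_4)$, the square in (\ref{sum}) is
\begin{equation}
|P-JQ|^2=16\,\frac{|D_{\bar z}\psi|^2+|D_{\bar w}\psi|^2}{(1+|\psi|^2)^2}.
\end{equation}
Insertion of (\ref{tH}) gives
\begin{align}
D_{\bar z}\psi&=\p_{\bar z}\psi-\psi\,\p_{\bar z}\ln\phi+\psi^2\p_w\ln\phi
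=-\frac{\psi^2}{\phi}\Big[\p_{\bar z}\frac\phi\psi-\p_w\phi\Big],\nonumber\\
D_{\bar w}\psi&=\p_{\bar w}\psi-\psi\,\p_{\bar w}\ln\phi-\psi^2\p_z\ln\phi
=-\frac{\psi^2}{\phi}\Big[\p_{\bar w}\frac\phi\psi+\p_z\phi\Big].
\label{dbar}
\end{align}

Now we introduce
\begin{equation}
G=\sum_i\frac{\lambda_i(\bar z-\bar a_i)}{d_i},\qquad
G_0(z)=G|_{w=0}=\sum_i\frac{\lambda_i}{z-a_i}.
\end{equation}
They satisfy
\begin{equation}
\p_{\bar z}G=-w\,\p_w\phi,\qquad \p_{\bar w}G=w\,\p_z\phi,\qquad
G_0-G=|w|^2B,
\label{G}
\end{equation}
where $B=\sum_i\lambda_i/((z-a_i)d_i)$. Hence $\psi=\phi w/(t-G)$ makes (\ref{dbar}) vanish for every complex constant $t$. More generally, for a complex function $T$ and a real function $\chi$, the field
\begin{equation}
\psi=\frac{Z_2}{Z_1},\qquad Z=(Z_1,Z_2)=(T-\chi G,\ \chi\phi w)
\label{trial}
\end{equation}
has
\begin{equation}
|P-JQ|^2=\frac{16\,\phi^2|w|^2\,|\chi\bar\p T-T\bar\p\chi|^2}{|Z|^4},
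\qquad\bar\p=(\p_{\bar z},\p_{\bar w}).
\label{defect}
\end{equation}

\subsection{Formation of a monopole loop}

The numerator of $G_0'$ is $-\sum_i\lambda_i\prod_{j\ne i}(z-a_j)^2$. It has degree $2N-2$ and does not vanish at any $a_i$. For $N\ge2$ there is therefore a point $z_0$, different from the centers, with $G_0'(z_0)=0$. This is where the argument fails for one instanton.

For $t$ near $G_0(z_0)$, the field $\phi w/(t-G)$ wraps the color sphere in a thin sheet around the plane $w=0$ near $z_0$. Such a sheet costs $8\pi$ per unit area, in analogy with the string joining two hedgehogs in three dimensions \cite{BCL}. We shall cut a hole in it. The rim of the hole is the monopole loop.

Let $s>0$ be small. Choose $t\ne0$ that is not a critical value of $G_0$, with $|t-G_0(z_0)|\le s^2$. Put $R=\max(|z-z_0|,|w|)$. Let $\sigma$ be $0$ for $R\le s$, $R/s-1$ for $s\le R\le2s$, and $1$ for $R\ge2s$. We set
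\begin{equation}
T=G_0+\sigma\,(t-G_0)\quad(R\le2s),\qquad T=t\quad(R\ge2s).
\end{equation}
Next choose $r_1$, independent of $\rho$, so that the ball $|x|<r_1$ contains the set $R\le 2s$, and so that $|G|\le|t|/2$ and $\sum_i\lambda_i/d_i\le2/|x|^2$ outside this ball. For $\rho>r_1$ let $\chi$ be $1$ for $|x|\le r_1$, $0$ for $|x|\ge\rho$, and
\begin{equation}
\chi=\frac{\ln(\rho/|x|)}{\ln(\rho/r_1)}\qquad(r_1\le|x|\le\rho).
\end{equation}
The expression (\ref{defect}) vanishes except in the two transition regions.

\medskip\noindent
{\it The outer region.} For $r_1\le|x|\le\rho$ we have $\phi\le3/|x|^2$ and $|Z|\ge|t|/2$. Therefore
\begin{equation}
\int_{r_1<|x|<\rho}|P-JQ|^2\le\int_{r_1<|x|<\rho}\frac{576}{|t|^2|x|^4\ln^2(\rho/r_1)}
=\frac{1152\pi^2}{|t|^2\ln(\rho/r_1)}.
\label{outer}
\end{equation}

\noindent
{\it The inner region.} Here $C$ and $c$ denote positive constants independent of $s$, $t$ and $\rho$. For $R\le2s$ the functions $\phi$, $1/\phi$ and $B$ are bounded, and $Z_1=\sigma(t-G_0)+|w|^2B$. Hence
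\begin{equation}
|Z|^2\ge c\,(\sigma^2|t-G_0|^2+|w|^2),\qquad |t-G_0|\le Cs^2 .
\label{Z}
\end{equation}
The second bound uses $G_0'(z_0)=0$. Since $\bar\p T=(t-G_0)\bar\p\sigma$, we get
\begin{equation}
|P-JQ|^2\le\frac C{s^2}\,\frac{|t-G_0|^2}{\sigma^2|t-G_0|^2+|w|^2}
\le\frac{Cs^2}{\sigma^2s^4+|w|^2}.
\end{equation}
The part of the shell with $|w|>s$ contributes $O(s^4)$. On the remaining part $\sigma=|z-z_0|/s-1$. Integration over $w$ first gives
\begin{equation}
\int_{s<R<2s}|P-JQ|^2\le Cs^4+Cs^4\int_0^1d\sigma\,\ln\Big(1+\frac1{\sigma^2s^2}\Big)
\le Cs^4\ln\frac1s .
\label{inner}
\end{equation}

\noindent
{\it Admissibility.} The field $n$ is constant for $|x|\ge\rho$. It is locally Lipschitz except on the circle $|z-z_0|=s$, $w=0$, and at finitely many points of the plane $w=0$, namely the centers and roots of $G_0=t$. For $R<s$ it is smooth, because there
\begin{equation}
1/\psi=\bar wB/\phi .
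\label{hole}
\end{equation}
At a center, $d_iZ$ is smooth with a non-degenerate zero. At a root of $G_0=t$, the map $(t-G,\phi w)$ has a non-degenerate zero. Outside the shell, $|\p n|$ therefore grows at most like the inverse distance from these points. In the shell, $|\p n|\le{\rm const}/|Z|$. By (\ref{Z}), its square integrated over $w$ has only logarithmic singularities in $z$. The exceptional set is missed by almost every line, so $\p n\in L^2$ in the sense of distributions.

\medskip\noindent
{\it The area.} We have $J_{\mu\nu}H_{\mu\nu}=2(H_{12}+H_{34})$. The integral of $H_{12}$ over a plane $w={\rm const}$ is $4\pi$ times the degree of $n$ on that plane. This degree is continuous for $w\ne0$ and vanishes for large $w$, so it is zero. In the same way, the degree on almost every plane $z={\rm const}$ with $|z-z_0|>s$ is zero.

For $|z-z_0|<s$ we compare with the field obtained from (\ref{trial}) by putting $T=t$ everywhere. That field has only point singularities, and so has degree zero on almost every plane $z={\rm const}$. The two fields agree for $|w|\ge2s$. In $|w|\le2s$ the comparison field takes the value $\psi=0$ exactly once, at $w=0$, with positive orientation. Our field never takes this value there, by (\ref{trial}) and (\ref{hole}). Its degree is therefore $-1$, and $M[n]=\pi s^2$.

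\medskip
Inserting this result, (\ref{outer}) and (\ref{inner}) into the sum rule, we arrive at
\begin{equation}
\cR[n]-\cR_0\le-8\pi^2s^2+Cs^4\ln\frac1s+\frac{1152\pi^2}{|t|^2\ln(\rho/r_1)} .
\end{equation}
We first fix $s$ so small that the second term is below $2\pi^2s^2$. Then we fix $t$ and $r_1$. For all large $\rho$ the third term is also below $2\pi^2s^2$, and $\min\cR\le\cR_0-4\pi^2s^2$. By (\ref{sum}), every absolute minimum has
\begin{equation}
M[n]\ge\tfrac12\pi s^2 .
\end{equation}
This proves (ii), with a bound on the area that does not depend on $\rho$.

If $\cA$ is replaced by $\cA'$, then $\cR[n]^{1/2}$ changes by at most $\|\cA'-\cA\|_{L^2}$, uniformly in $n$. By (\ref{k}), the class of fields with $k_\mu=0$ does not change. The strict gap between the infimum over this class and the absolute minimum therefore survives a small perturbation. This proves (iii).

\section{Monopole condensation and dual Meissner effect}

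Condensation needs long loops. We now show that instantons impose no restriction on the loops.

\subsection{Monopole loops of arbitrary shape}

Let $\Gamma\subset\bR^4$ be a non-empty finite union of disjoint smooth oriented simple closed curves. Let $d(x)$ be the distance from $\Gamma$. Define
\begin{equation}
c_\mu(x)=\frac1\pi\oint_\Gamma\frac{dy_\mu}{|x-y|^2},\qquad
h_{\mu\nu}=\p_\mu c_\nu-\p_\nu c_\mu,\qquad f^\Gamma=\tilde h-h .
\end{equation}
Then $f^\Gamma$ is anti-self-dual, and
\begin{equation}
\p_\nu\tilde f^\Gamma_{\mu\nu}=-\p^2c_\mu=4\pi\oint_\Gamma dy_\mu\,\delta^{(4)}(x-y).
\label{dyon}
\end{equation}
It is the field of a dyon of unit magnetic charge running along $\Gamma$.

\medskip\noindent
{\bf Theorem 3.} {\it For every small $\delta>0$ there is an instanton $\cA^\delta$ such that the following holds for any choice of absolute minima $n_\delta$.

{\rm (i)} The off-diagonal gluons satisfy
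\begin{equation}
\int_{d>2\delta}d^4x\,|Dn_\delta|^2\le C_\Gamma\,\delta\ln^2\delta .
\label{dom}
\end{equation}

{\rm (ii)} After a choice of the sign of $n_\delta$, the abelian field strength converges to $f^\Gamma$ in $L^1_{\rm loc}(\bR^4\setminus\Gamma)$ as $\delta\to0$. In particular, the flux through any closed surface avoiding $\Gamma$, averaged over small translations of the surface, tends to $4\pi$ times its linking number with $\Gamma$.}

\medskip
The proof uses the following approximation theorem of Donaldson \cite{Don}. {\it Let an anti-self-dual SU(2) connection be given on an open subset of $S^4$. Then there is a sequence of instantons on $S^4$ which, after identification of the bundles, converges to it in $C^\infty$ on compact subsets.}

This theorem says nothing about the instantons outside the compact set. The minimization of $\cR$ is non-local, so the uncontrolled region could affect $n_\delta$ everywhere. Our main task is to exclude this.

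\subsection{Construction of the instantons}

Since $\oint dy_\mu=0$, we have $f^\Gamma=O(|x|^{-4})$. As a two-form on $S^4$ it is bounded near $\infty$, closed and anti-self-dual. It is thus harmonic and extends smoothly over that point. By (\ref{dyon}), its periods on $S^4\setminus\Gamma$ are multiples of $4\pi$. Hence $f^\Gamma/2$ is the field strength of a U(1) connection. Its diagonal embedding is an anti-self-dual SU(2) connection $\cA^\Gamma$ on $S^4\setminus\Gamma$, with a unit color field $n^\Gamma$ such that
\begin{equation}
D^\Gamma n^\Gamma=0,\qquad \cF^\Gamma=f^\Gamma n^\Gamma .
\end{equation}
This generalizes the ring of \cite{BH}. In a fixed tube $0<d<d_0$ there is a gauge in which
\begin{equation}
|\cA^\Gamma|+|\p n^\Gamma|\le\frac Cd\ln\frac{2d_0}d ,
\label{tube}
\end{equation}
as shown in Appendix B. In this section the constants depend only on $\Gamma$.

Donaldson's theorem gives an instanton $\cA^\delta$ for which $X=\cA^\delta-\cA^\Gamma$ is as small as we wish in $C^2$ on the compact set $\{d\ge\delta/2\}\cup\{\infty\}$. A gauge transformation close to the identity, whose generator is linear in the local coordinates near $\infty$, makes $X(\infty)=0$. In flat coordinates $X$ is then bounded by an arbitrarily small multiple of $(1+|x|)^{-3}$. We can therefore require
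\begin{equation}
\int_{d>\delta}d^4x\,|X|^2\le\delta,\qquad
\sup_{d\ge\delta}\big(|X|+|\cF^\delta-\cF^\Gamma|\big)\le\delta .
\label{close}
\end{equation}

\subsection{Abelian dominance}

We adapt the projection and hole-filling argument of Hardt, Kinderlehrer and Lin \cite{HKL}. Let $n$ be an absolute minimum for $\cA^\delta$, and put
\begin{equation}
E(\tau)=\int_{d>\tau}d^4x\,|Dn|^2<\infty .
\end{equation}
Take $\delta\le\tau<\tau'\le2\delta$, and let $W$ be the shell $\tau<d<\tau'$. Its volume is at most $C\delta^3$. In the gauge (\ref{tube}) we interpolate on $W$,
\begin{equation}
u=(1-\zeta)\,n+\zeta\,n^\Gamma,\qquad\zeta=\frac{d-\tau}{\tau'-\tau}.
\end{equation}

The vector $u$ must be brought back to unit length. For $y\in\bR^3$ with $|y|<1/2$, let $\pi_y(u)$ be the point where the ray from $y$ through $u$ meets the unit sphere. This map fixes unit vectors, and its derivative is bounded by $C/|u-y|$. The integral of $|u-y|^{-2}$ over $y$ is bounded uniformly in $u$. By Fubini's theorem there is a $y$ for which $\pi_y(u)\in H^1(W)$ and
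\begin{equation}
\int_W|\p\,\pi_y(u)|^2\le C\int_W|\p u|^2 .
\label{proj}
\end{equation}

We compare $n$ with the admissible field equal to $n$ for $d\le\tau$, to $\pi_y(u)$ on $W$, and to $n^\Gamma$ for $d\ge\tau'$. The uncontrolled region $d\le\tau$ cancels in the comparison. The outer region contributes at most $\delta$, since $Dn^\Gamma=X\times n^\Gamma$. On $W$ we use (\ref{proj}) and
\begin{equation}
|\p u|\le|Dn|+|\cA^\delta|+|\p n^\Gamma|+\frac2{\tau'-\tau},\qquad
|\cA^\delta|+|\p n^\Gamma|\le\frac{C|\ln\delta|}{\delta}.
\end{equation}
Since $\tau'-\tau\le\delta$, the minimality of $n$ gives
\begin{equation}
E(\tau)\le C_1\big[E(\tau)-E(\tau')\big]+\frac{C\delta^3\ln^2\delta}{(\tau'-\tau)^2},
\end{equation}
where we may take $C_1>1$. With $\theta=1-1/C_1$, this becomes
\begin{equation}
E(\tau')\le\theta E(\tau)+\frac{C\delta^3\ln^2\delta}{(\tau'-\tau)^2}.
\end{equation}
Choose $\gamma$ with $\sqrt\theta<\gamma<1$, and iterate along the radii $\delta(1+\gamma^i)$, $i=0,1,\dots$. After $L$ steps,
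\begin{equation}
E(2\delta)\le\theta^LE(\delta)+\frac{C\delta\ln^2\delta}{(1-\gamma)^2}
\sum_{i=0}^{L-1}\Big(\frac\theta{\gamma^2}\Big)^i .
\end{equation}
The limit $L\to\infty$ proves (\ref{dom}).

By (\ref{dom}) and (\ref{close}), $D^\Gamma n_\delta\to0$ in $L^2_{\rm loc}(\bR^4\setminus\Gamma)$. By Rellich's theorem, every sequence $\delta\to0$ has a subsequence along which $n_\delta$ converges in $L^2_{\rm loc}$ to a unit field $n_*$ with $D^\Gamma n_*=0$. The product $n_*\cdot n^\Gamma$ is constant, because $\bR^4\setminus\Gamma$ is connected. Also $\cF^\Gamma_{\mu\nu}\times n_*=0$, and $f^\Gamma$ does not vanish identically. Hence $n_*=\pm n^\Gamma$.

Fix the sign of $n_\delta$ so that $n_\delta\cdot n^\Gamma$ has a non-negative integral over one fixed ball away from $\Gamma$. Then $n_\delta\to n^\Gamma$. In the first form of (\ref{f}), $n_\delta\cdot\cF^\delta$ converges to $f^\Gamma$ by (\ref{close}), while $\cC_{\mu\nu}$ tends to zero in $L^1_{\rm loc}$ by (\ref{dom}). An averaged flux is the integral of $f$ against a bounded function of compact support in $\bR^4\setminus\Gamma$, so it converges as well. Theorem 3 is proved.

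\subsection{Mass of the dual gauge field}

The APEGT is a low-energy theory, so we measure the monopole current with a finite resolution $a$. Take a box of any size in the lattice $a\mathbb{Z}^4$. To each link $l$ in the box belongs a dual three-cube. As on the lattice \cite{DT}, we define $k_l$ as the flux of $f$ through the boundary of this cube, divided by $4\pi$. We average the flux over translations of length less than $a/4$. All these surfaces stay at a distance greater than $a/4$ from the links. The dual action (\ref{Sb}) becomes
\begin{equation}
S[b]=\frac1{2g_m^2}\|db\|^2-\ln\langle\cos(b,k)\rangle,\qquad(b,k)=\sum_lb_lk_l .
\label{Slat}
\end{equation}

Let $j$ be a conserved integer current on the links of the box. It is a sum of closed lattice paths. In four dimensions they can be moved by less than $a/8$ into disjoint smooth simple curves $\Gamma$. The convergence in Theorem 3 holds for every choice of minima, and is therefore uniform in this choice. Thus for each $\varepsilon>0$ there is an instanton all of whose absolute minima satisfy, up to the overall sign,
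\begin{equation}
|k_l-j_l|\le\varepsilon\qquad\mbox{for all links in the box}.
\end{equation}
For $j=0$ we take the trivial field. Giving this instanton a weight $P(j)$, we obtain the following.

\medskip\noindent
{\bf Corollary.} {\it Let $P$ be any probability distribution of conserved integer currents in the box, and let $\varepsilon>0$. There is an ensemble of exact instantons such that, at the absolute minimum of $\cR$ and for all $b$,
\begin{align}
\big|\langle\cos(b,k)\rangle-\langle\cos(b,j)\rangle_P\big|&\le\varepsilon\sum_l|b_l| ,\nonumber\\
\big|\langle(b,k)^2\rangle^{1/2}-\langle(b,j)^2\rangle_P^{1/2}\big|&\le\varepsilon\sum_l|b_l| .
\end{align}
The second bound assumes that $P$ has finite second moments.}

\medskip
We give two applications. In both, $\kappa>0$ is arbitrary.

The first is an ensemble for which the criterion of dual superconductivity can be checked exactly. Let $b^T$ be the orthogonal projection of $b$ on the conserved real currents. In a box every conserved current is the boundary of a plaquette field. So there is a centered Gaussian plaquette field $\omega$ with $\langle(b,\p\omega)^2\rangle=\kappa\|b^T\|^2$. Round each $\omega_p$ independently to one of the two neighboring integers, in such a way that the result $\nu_p$ has mean $\omega_p$. Put $j=\p\nu$. For given $\omega$, the rounding errors are independent, with mean zero and variance at most $1/4$. Therefore
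\begin{equation}
\langle(b,j)^2\rangle_P=\kappa\|b^T\|^2+\sum_pv_p\,(db)_p^2,\qquad0\le v_p\le\tfrac14 .
\end{equation}
The first term is the condensate required by the criterion. For $\varepsilon\to0$ the quadratic part of (\ref{Slat}) is
\begin{equation}
\frac12\sum_p\big(g_m^{-2}+v_p\big)(db)_p^2+\frac\kappa2\|b^T\|^2 .
\end{equation}
The dual gauge field has acquired a mass term whose coefficient does not depend on the size of the box.

The second application is to all orders in $b$. Take $P(j)\propto\exp(-\|j\|^2/2\kappa)$. We impose current conservation by angles $\vartheta$ on the sites and apply the Poisson formula, as in the usual lattice duality \cite{BMK}. For $\varepsilon\to0$,
\begin{equation}
e^{-S[b]}\ \to\ {\rm const}\cdot e^{-\|db\|^2/2g_m^2}\int[d\vartheta]\sum_{\{\nu_l\in\mathbb{Z}\}}
\exp\Big(-\frac\kappa2\|b-d\vartheta-2\pi\nu\|^2\Big).
\end{equation}
This is the lattice dual Ginzburg-Landau theory in the London limit, with mass parameter $m_b^2=\kappa g_m^2/a^2$. In \cite{Suzuki,Kondo} the dual Ginzburg-Landau theory was reached by assuming monopole condensation. Here it arises from exact solutions of the YM equations, and both the monopoles and abelian dominance follow from the gauge condition.

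\section{Conclusion and discussion}

We have determined, at the absolute minimum of the MAG functional, whether instantons can supply the monopole current of the APEGT. One instanton cannot. Two overlapping instantons already can, even with equal color orientation. Instantons of large charge reproduce every system of monopole loops, and hence also a monopole condensate with a massive dual gauge field.

It is essential to use the absolute minimum. Every 't~Hooft solution obeys the differential MAG condition with $k_\mu=0$, and by Theorem 2(i) no competitor without monopoles does better. The lower minimum of Theorem 2(ii) is established for sizes much larger than the separations. It therefore does not contradict the computations of \cite{FKSS}, which were made at comparable sizes and separations, but it shows that their conclusion does not extend to all 't~Hooft solutions.

Our results are not a proof of confinement in YM theory. The weights $P(j)$ were chosen by hand. Theorem 3 gives no bound on the instanton number and does not describe the current inside the thin tube around $\Gamma$. The remaining question is dynamical: which distribution of loops does the quantum measure select? We have also treated only SU(2) and have left the perturbative part of the APEGT as it stands.

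\appendix
\section{Integration by parts}

The identities (\ref{f}) and (\ref{null}) hold for all admissible $n$ in the sense of distributions. For the fields (\ref{tH}) we have $\cA\in L^2$ and $\p\cA\in L^1_{\rm loc}$, while $\Omega$ is bounded with $\p\Omega\in L^2_{\rm loc}$. Mollify $n$ as an $\bR^3$-valued function. The approximants are bounded and converge almost everywhere, and their derivatives converge in $L^2$. So the product rules, and the relation
\begin{equation}
\p_\mu V_\nu-\p_\nu V_\mu=2\,\p_\mu n\times\p_\nu n ,
\end{equation}
pass to the limit. The constraint $|n|=1$ is used only afterwards, in the algebraic relation $\p_\mu n\times\p_\nu n=H_{\mu\nu}n$. Nowhere is $H$ assumed to be closed.

There are no surface terms, for the following reason. Suppose that $Y_\mu\in L^{4/3}(\bR^4)$ and $\p_\mu Y_\mu\in L^1(\bR^4)$. Let $\zeta_L(x)=\zeta(x/L)$ be a cutoff equal to $1$ for $|x|\le L$. The norm $\|\p\zeta_L\|_{L^4}$ does not depend on $L$, and
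\begin{equation}
\Big|\int d^4x\,\zeta_L\,\p_\mu Y_\mu\Big|
\le\|\p\zeta_L\|_{L^4}\,\|Y\|_{L^{4/3}(|x|>L)}\to0 .
\end{equation}
Each $Y$ in sections 3 and 4.1 is bounded by a constant times $|n-m|(|\cA|+|\p n|)$. This is in $L^{4/3}$ by (\ref{m}) and H\"older's inequality. Each divergence is integrable, because the identity in which it occurs expresses it through terms bounded by a constant times $|\cA|^2+|\p n|^2$.

\section{The gauge field near a monopole loop}

We prove (\ref{tube}). The normal bundle of a closed curve in $\bR^4$ is trivial. A tube around one component of $\Gamma$ therefore has coordinates $(s,y)\in S^1\times\bR^3$ with $|y|=d\le d_0$. Put $n_0=\pm y/|y|$, with the sign chosen so that the closed two-form
\begin{equation}
\beta=f^\Gamma+H[n_0]
\end{equation}
has no flux through a small sphere linking the curve. Then $\beta$ is exact on the punctured tube, and $|\beta|\le C/d^2$.

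Choose a primitive on the boundary $d=d_0$ and continue it inward by integrating $\beta$ along the radial lines. This gives a one-form $\alpha$ with exterior derivative $\beta$ and no radial component. Its $s$-component is $O(1/d)$, and its components in angular coordinates are $O(\ln(2d_0/d))$. Hence $|\alpha|\le Cd^{-1}\ln(2d_0/d)$.

The connection
\begin{equation}
\cA_\mu=\alpha_\mu n_0-n_0\times\p_\mu n_0
\label{Cho}
\end{equation}
satisfies $Dn_0=0$, and by (\ref{f}) its abelian field strength is $f^\Gamma$. Its U(1) reduction thus differs from that of $\cA^\Gamma$ by a flat connection. Such a connection is determined by its holonomy around $S^1$, and is removed by adding a constant multiple of $ds$ to $\alpha$. Then (\ref{Cho}) is a gauge transform of $\cA^\Gamma$ in which $n^\Gamma=n_0$, and (\ref{tube}) follows.

\end{document}
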